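\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\def\1{\mathds{1}}
\def\card{\operatorname{card}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\ph{\varphi}
\def\r{\varrho}
\def\th{\vartheta}
\def\o{\omega}
\def\D{\Delta}
\def\L{\Lambda}
\def\O{\Omega}
\def\sD{\mathsf{D}}
\def\cF{\mathcal{F}}
\def\sG{\mathscr{G}_\Theta}
\def\sGt{\mathscr{G}_\Theta^{\mathrm{tp}}}
\def\sM{\mathscr{M}_\Theta}
\def\cP{\mathscr{P}_\Theta}
\def\cB{\overline{B}}

\begin{document}

\title{\textbf{A short proof of the variational principle\\ for Delaunay triangle interactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
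\maketitle

\begin{abstract}
For planar point processes with a bounded potential on the Delaunay triangles, Dereudre and Georgii showed that the free energy density has minimisers, that these are Gibbsian, and that every tempered stationary Gibbs measure is a minimiser. We give a short proof of this theorem. It rests on the fact that a constant added to the potential can be absorbed in the activity. The potential can thus be taken nonpositive, and the comparison of boundary conditions reduces to omitting terms from a sum. By a separate argument we also show that stationary Gibbs measures are always tempered, so that the variational principle needs no long-range assumption.
\end{abstract}

\section{Introduction}

The variational principle of Lanford and Ruelle \cite{LR} identifies the stationary Gibbs measures of a lattice system with the minimisers of its free energy density. Dereudre and Georgii \cite[Theorem 3.3]{DG} proved a version for planar point processes whose energy is the sum of a bounded potential $\ph$ over the tiles of the Delaunay triangulation. Their existence result was later extended to a wide class of geometric interactions \cite{DDG}. The variational principle is also known for general interactions of finite range \cite{D16}, but the range of a Delaunay interaction is unbounded.

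The difficulty is that new points destroy tiles as well as create them, which makes different boundary conditions hard to compare. In \cite{DG}, the pressure with periodic boundary condition is taken from a large deviation principle. It is then transferred to configurational boundary conditions by means of geometric estimates for pasted configurations, a criterion for temperedness, an approximation by tempered ergodic processes, the ergodic theorem and McMillan's theorem.

Our proof needs none of these steps. Each point accounts for exactly two tiles, so that adding a constant to $\ph$ amounts to changing the activity. We may therefore assume that $\ph\le0$. In a box we count only the tiles whose closed circumdisc lies in the box. No outside point can destroy such a tile, and all further tiles lower the energy. Hence the energy can only decrease when boxes are put side by side, or when a boundary condition is imposed. The first fact identifies the pressure, and the second shows that tempered Gibbs measures are minimisers. The Gibbs property of minimisers follows from one application of the entropy inequality, which replaces the density lemma in the scheme of Preston \cite{Preston,G95} used in \cite{DG,D16}. Besides textbook facts, we use only the standard properties of the entropy density relative to the Poisson process \cite{GZ}, which are also needed in \cite{DG} and involve no interaction.

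It was left open in \cite{DG} whether all stationary Gibbs measures are tempered; this was shown there when $\ph$ is, for large tiles, a nondecreasing function of the circumradius. The last subsection answers the question for all bounded $\ph$. It is not needed for the main theorem.

Several ingredients are borrowed. The setting, the tile distribution and the way to exclude the empty configuration are those of \cite{DG}. Averages of independent blocks are a classical device \cite[Chapters 14 and 16]{Gbook}, and the convexity step in Subsection \ref{sec:second} is as in \cite{G95,DG}. A one-sided comparison of partition functions also occurs in \cite{D16}, where it comes from an empty corridor. The argument of Subsection \ref{sec:first} is related to the derivation of entropy bounds from concentration estimates, see \cite{CR}, and the passage through scales in Subsection \ref{sec:temp} is in the spirit of Ruelle \cite{Ruelle}. Like \cite{DG}, we are confined to the plane, where the number of points determines the number of tiles.

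\section{Preliminaries}

\subsection{Configurations and their tiles}

Let $\O$ be the set of locally finite subsets of $\RR^2$, with its usual $\sigma$-algebra. Throughout, $\D$ denotes a nonempty bounded Borel set, and $\L_n$ is the open centred square of side length $n$. We write $\o_\D=\o\cap\D$ and $N_\D(\o)=\card\o_\D$, and $\cF_\D$ for the $\sigma$-algebra generated by $\o\mapsto\o_\D$; likewise for $\D^c$.

A \emph{tile} $\tau$ is a set of three non-collinear points, regarded as a triangle. Its open circumdisc $B(\tau)$ has closure $\cB(\tau)$, centre $c(\tau)$ and radius $\r(\tau)$. If an open disc contains no point of $\o$ but has at least three on its boundary, the convex hull of these is a Delaunay cell of $\o$. As in \cite{DG}, a cell with more than three vertices is cut into triangles by a fixed measurable, shift-covariant rule that depends only on the cell. Let $\sD(\o)$ be the resulting set of tiles, and
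\[
K_\D(\o)=\card\{\tau\in\sD(\o):B(\tau)\cap\D\ne\emptyset\}.
\]
We call $\o$ \emph{admissible}, and write $\o\in\O^*$, if it meets every open half-plane. Changing finitely many points does not affect this property. We use two basic facts; see \cite{Moller} or \cite[Section 10.2]{SW}.
\begin{itemize}
\item[(D1)] Whether $\tau\in\sD(\o)$ depends only on $\o\cap\cB(\tau)$.
\item[(D2)] The tiles of $\sD(\o)$ do not overlap. For $\o\in\O^*$ they form a locally finite triangulation of the plane with vertex set $\o$.
\end{itemize}

Let $A_{\D,r}$ be the event that each open disc of radius $r$ which meets $\D$ contains a point of $\o_{\D^c}$. It increases with $r$, and it depends only on the points of $\o_{\D^c}$ within distance $2r$ of $\D$. On $A_{\D,r}$, all tiles whose disc meets $\D$ have radius less than $r$, whatever the configuration in $\D$.

\begin{lem}\label{lem:adm}
{\rm(a)} $\O^*\subset\bigcup_{r}A_{\D,r}$ for every $\D$.

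{\rm(b)} Every shift-invariant probability measure on $\O$ is carried by $\O^*\cup\{\emptyset\}$.
\end{lem}

\begin{proof}
(a) Suppose $\o$ lies in no $A_{\D,r}$. For each $r$ there are then $x_r\in\D$ and a unit vector $u_r$ such that the open disc with centre $x_r+ru_r$ and radius $r$ avoids $\o_{\D^c}$. If $(x,u)$ is a limit point of $(x_r,u_r)$ as $r\to\infty$, the half-plane $\{y:(y-x)\cdot u>0\}$ avoids $\o_{\D^c}$. So $\o\notin\O^*$.

(b) Let $k\in\NN$, and let $e$ be one of the four unit vectors along the axes. By Poincar\'e recurrence, almost every $\o$ that meets $\L_k$ meets infinitely many of the squares $\L_k+je$, $j\in\NN$. Any half-plane contains all but finitely many of these squares for a suitable $e$.
\end{proof}

In \cite{DG}, admissibility means that, for each $\D$, the circumdiscs meeting $\D$ stay bounded as the configuration in $\D$ varies. This is the same notion. One implication is part (a). Conversely, if $\o$ avoids a half-plane, then three points placed in a fixed square inside it can form tiles of arbitrarily large radius.

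The next lemma is Euler's relation in the form we need.

\begin{lem}\label{lem:count}
{\rm(a)} At most $2k$ tiles of $\sD(\o)$ have all their vertices among $k$ given points.

{\rm(b)} Let $\zeta\subset\D$ be a finite set of Lebesgue density points of $\D$. Then $\sD(\zeta\cup\o_{\D^c})$ and $\sD(\o_{\D^c})$ contain the same tiles $\tau$ with $B(\tau)\cap\D=\emptyset$. If $\o\in\O^*$, then
\[
K_\D(\zeta\cup\o_{\D^c})=K_\D(\o_{\D^c})+2\card\zeta<\infty .
\]
\end{lem}

\begin{proof}
The angles of a tile add up to $\pi$. The angles at a vertex add up to at most $2\pi$, with equality in an admissible configuration. This gives (a).

If $\cB(\tau)$ contains a density point of $\D$, then $B(\tau)$ meets $\D$. So the first claim in (b) follows from (D1). For $\o\in\O^*$, the remaining tiles of the two triangulations form two finite families, by (a) and Lemma \ref{lem:adm}(a). These families have equal angle sums at each point of $\o_{\D^c}$, whereas at each point of $\zeta$ their angle sums are $2\pi$ and $0$. Now sum over all vertices.
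\end{proof}

\subsection{The tile distribution of a stationary process}

Let $\cP$ be the set of probability measures $P$ on $\O$ that are invariant under the shifts $\th_x\o=\o-x$ and have finite intensity $i(P)=P(N_{\L_1})$. Here and below, $P(f)=\int f\,dP$. We write $P_\D$ for the law of $\o_\D$, and $P_n=P_{\L_n}$.

The intensity measure of the tiles is shift-invariant, and by Lemma \ref{lem:count}(a) it is finite where centre and radius are bounded. Hence there is a measure $\mu_P$ on the tiles with centre $0$, the \emph{tile distribution}, such that
\begin{equation}\label{eq:Palm}
\int P(d\o)\sum_{\tau\in\sD(\o)}f(\tau)=\int\mu_P(d\tau)\int dx\,f(\tau+x)
\end{equation}
for measurable $f\ge0$. Let $f(\tau)$ be the sum of the angles of $\tau$ at its vertices in $\L_1$. By Lemma \ref{lem:adm}(b), the left side is then $2\pi\,i(P)$, so that $\mu_P$ has total mass
\begin{equation}\label{eq:mass}
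\|\mu_P\|=2\,i(P).
\end{equation}
Following \cite{DG}, we call $P$ \emph{tempered} if $\int\r^2\,d\mu_P<\infty$. By \eqref{eq:Palm}, this means that $P(K_{\{0\}})<\infty$.

\subsection{Entropy and local convergence}

The relative entropy $I(\alpha;\beta)$ of two probability measures is nonnegative and convex in $\alpha$. It is additive for products, decreases under projections, and satisfies the entropy inequality
\begin{equation}\label{eq:entineq}
\alpha(f)\le I(\alpha;\beta)+\log\beta(e^f)\qquad\text{for bounded measurable }f.
\end{equation}
Let $\Pi^z$ be the Poisson process of intensity $z>0$. Note that Lemma \ref{lem:count}(b) applies to $\Pi^z_\D$-almost every $\zeta$. We give $\cP$ the topology of local convergence, which is generated by the maps $P\mapsto P(f)$ with $f$ being $\cF_\D$-measurable and bounded in modulus by a multiple of $1+N_\D$, for some $\D$. The following is standard; see \cite[Proposition 2.6]{GZ} and \cite[Chapter 15]{Gbook}.
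\begin{itemize}
\item[(E)] The entropy density $I_z(P)=\lim_{n\to\infty}n^{-2}I(P_n;\Pi^z_n)\in[0,\infty]$ exists for all $P\in\cP$. The function $I_z$ is affine and lower semicontinuous, and its level sets $\{I_z\le s\}$, $s<\infty$, are compact.
\end{itemize}

\section{Results}

Fix an activity $z>0$ and a \emph{bounded triangle potential}, that is, a shift-invariant measurable function $\ph$ on the tiles with $c_\ph=\sup|\ph|<\infty$. The Hamiltonian of a finite $\zeta\subset\D$ with boundary condition $\o$ is
\[
H_{\D,\o}(\zeta)=\sum_{\tau\in\sD(\zeta\cup\o_{\D^c}):\,B(\tau)\cap\D\ne\emptyset}\ph(\tau).
\]
Suppose $\o\in A_{\D,r}$ for some $r$, as is the case for $\o\in\O^*$. By Lemma \ref{lem:count}(a), $|H_{\D,\o}|\le2c_\ph N_\D+\mathrm{const}(\o)$. So $Z_{\D,\o}=\Pi^z_\D(e^{-H_{\D,\o}})$ is positive and finite, and the Gibbs distribution
\[
G_{\D,\o}(f)=Z_{\D,\o}^{-1}\int f(\zeta\cup\o_{\D^c})\,e^{-H_{\D,\o}(\zeta)}\,\Pi^z_\D(d\zeta)
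\]
is well-defined.

\begin{defi}
A measure $P\in\cP$ is a \emph{stationary Gibbs measure} if $P(\O^*)=1$ and $P=\int P(d\o)\,G_{\D,\o}$ for all $\D$. These measures form the set $\sG(z,\ph)$, and the tempered ones the set $\sGt(z,\ph)$. The \emph{energy density} and the \emph{free energy density} of any $P\in\cP$ are
\[
\Phi(P)=\int\ph\,d\mu_P\qquad\text{and}\qquad F(P)=F_{z,\ph}(P)=I_z(P)+\Phi(P),
\]
and $\sM(z,\ph)$ is the set of minimisers of $F$ on $\cP$.
\end{defi}

The main theorem is Theorem 3.3 of \cite{DG}.

\begin{thm}\label{thm:main}
For every bounded triangle potential $\ph$ and every $z>0$, the set $\sM(z,\ph)$ is nonempty and
\[
\sGt(z,\ph)\subset\sM(z,\ph)\subset\sG(z,\ph).
\]
\end{thm}

Its proof occupies Subsections \ref{sec:energy} to \ref{sec:second}. In Subsection \ref{sec:temp} we add the following result, which removes the extra hypothesis from Theorem 3.4 and Corollary 3.5 of \cite{DG}.

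\begin{thm}\label{thm:temp}
For every bounded triangle potential $\ph$ and every $z>0$, all measures in $\sG(z,\ph)$ are tempered.
\end{thm}

\begin{cor}
For all such $\ph$ and $z$, $\sM(z,\ph)=\sG(z,\ph)=\sGt(z,\ph)\ne\emptyset$.
\end{cor}

Theorem \ref{thm:main} rests on three propositions. The first lets us choose the sign of $\ph$ without changing the sets $\sM$, $\sG$ and $\sGt$.

\begin{prop}\label{prop:shift}
Let $a\in\RR$ and $z'=ze^{2a}$. The pairs $(z,\ph)$ and $(z',\ph+a)$ have the same Gibbs distributions $G_{\D,\o}$ for $\o\in\O^*$, and $F_{z',\ph+a}=F_{z,\ph}+z'-z$.
\end{prop}

The other two involve the \emph{inner Hamiltonian}
\[
H_n(\o)=\sum_{\tau\in\sD(\o):\,\cB(\tau)\subset\L_n}\ph(\tau).
\]
It is $\cF_{\L_n}$-measurable by (D1), and $|H_n|\le2c_\ph N_{\L_n}$ by Lemma \ref{lem:count}(a). We set
\[
Z_n=\Pi^z(e^{-H_n}),\qquad G_n=Z_n^{-1}e^{-H_n}\,\Pi^z_n .
\]

\begin{prop}\label{prop:min}
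For all $P\in\cP$ we have $n^{-2}P(H_n)\to\Phi(P)$. The function $F$ is lower semicontinuous, has compact level sets and attains a finite minimum. Each minimiser is carried by $\O^*$.
\end{prop}

\begin{prop}\label{prop:pressure}
Suppose $\ph\le0$. Then $\log Z_n\le-n^2\min F$ for all $n\in\NN$, and
\begin{equation}\label{eq:excess}
\lim_{n\to\infty}n^{-2}I(P_n;G_n)=F(P)-\min F\qquad\text{for all }P\in\cP.
\end{equation}
\end{prop}

\section{Proofs}

\subsection{Free energy and pressure}\label{sec:energy}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
By Lemma \ref{lem:count}(b), adding $a$ to $\ph$ multiplies $e^{-H_{\D,\o}}$ almost everywhere by $e^{-2aN_\D}$ and by a factor depending only on $\D$ and $\o$. On the other hand,
\[
d\Pi^{z'}_\D/d\Pi^z_\D=e^{(z-z')|\D|}\,e^{2aN_\D}.
\]
So the Gibbs distributions agree. The same density shows that $I_{z'}(P)=I_z(P)+z'-z-2a\,i(P)$, while $\Phi(P)$ increases by $2a\,i(P)$ because of \eqref{eq:mass}.
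\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
By \eqref{eq:Palm} and dominated convergence,
\begin{equation}\label{eq:mean}
n^{-2}P(H_n)=\int\ph\,(1-2\r/n)_+^2\,d\mu_P\longrightarrow\Phi(P).
\end{equation}
In the other claims we are free to choose the sign of $\ph$. Take $\ph\ge0$ first. The convergence \eqref{eq:mean} is then increasing, so that $\Phi$ is a supremum of continuous functions. By (E), $F$ is lower semicontinuous, and its level sets are compact because $F\ge I_z$. Since $F(\delta_\emptyset)=z<\infty$, it attains a finite minimum.

Now take $\ph\le0$. Then $\min F\le F(\Pi^z)\le0<F(\delta_\emptyset)$. If $s=P(\{\emptyset\})>0$, we can write $P=s\delta_\emptyset+(1-s)Q$ with $Q\in\cP$. As $F$ is affine, it follows that $F(P)>\min F$. By Lemma \ref{lem:adm}(b), minimisers are therefore carried by $\O^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pressure}]
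Fill the blocks $\L_n+nj$, $j\in\ZZ^2$, with independent shifted copies of $G_n$, and translate the result by an independent vector that is uniform on $\L_n$. This defines some $Q\in\cP$. Each translate of $\L_{kn}$ meets at most $(k+1)^2$ blocks and contains at least $(k-1)^2$ blocks. Hence
\[
I(Q_{kn};\Pi^z_{kn})\le(k+1)^2\,I(G_n;\Pi^z_n),\qquad Q(H_{kn})\le(k-1)^2\,G_n(H_n).
\]
The first bound follows from the convexity, monotonicity and additivity of relative entropy. The second holds because the inner tiles of each block are tiles of the whole configuration, by (D1), and all other tiles have $\ph\le0$. Dividing by $k^2$ and letting $k\to\infty$, we obtain
\[
n^2\min F\le n^2F(Q)\le I(G_n;\Pi^z_n)+G_n(H_n)=-\log Z_n .
\]
Next, for every $P\in\cP$,
\begin{equation}\label{eq:identity}
0\le I(P_n;G_n)=I(P_n;\Pi^z_n)+P(H_n)+\log Z_n .
\end{equation}
Applied to a minimiser, this gives $\liminf n^{-2}\log Z_n\ge-\min F$. Thus $n^{-2}\log Z_n\to-\min F$, and \eqref{eq:excess} follows from \eqref{eq:identity}.
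\end{proof}

In view of Proposition \ref{prop:shift}, \emph{we assume from now on that $\ph\le0$.} By \eqref{eq:excess}, $P$ is then a minimiser if and only if $I(P_n;G_n)=o(n^2)$.

\subsection{The variational principle: minimisers are Gibbsian}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
Minimisers exist by Proposition \ref{prop:min}; let $P$ be one. Fix $\D$, a radius $r>0$, and a measurable $f:\O\to[0,1]$ depending only on a bounded region. Choose $m\in\NN$ so that $\L_m$ contains this region and the closed $2r$-neighbourhood of $\D$. On $A=A_{\D,r}$, all tiles occurring in $H_{\D,\o}$ have their closed disc in $\L_m$. By (D1), the function
\[
g(\o)=\1_A(\o)\,\big(f(\o)-G_{\D,\o}(f)\big)
\]
is therefore $\cF_{\L_m}$-measurable, and $|g|\le1$.

Let $n=km$, and divide $\L_n$ into $k^2$ squares $\L_m+x_j$. Put $g_j=g\circ\th_{x_j}$ and $\D_j=\D+x_j$. If $\th_{x_j}\o\in A$, the difference
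\[
H_n(\zeta\cup\o_{\D_j^c})-H_{\D_j,\o}(\zeta)
\]
is the sum of $\ph$ over the tiles with $\cB(\tau)\subset\L_n$ and $B(\tau)\cap\D_j=\emptyset$. By Lemma \ref{lem:count}(b), it is the same for $\Pi^z_{\D_j}$-almost all $\zeta$. On the event $\th_{x_j}^{-1}A\in\cF_{\D_j^c}$, the conditional distribution of $G_n$ given $\cF_{\D_j^c}$ is thus $G_{\D_j,\o}$. This shows that $G_n(g_j\,|\,\cF_{\D_j^c})=0$. The functions $g_l$ with $l\ne j$ are $\cF_{\D_j^c}$-measurable, so we can remove one factor at a time to get
\[
G_n\Big(\prod_j(1+tg_j)\Big)=1\qquad\text{for }|t|<1.
\]
The stationarity of $P$ and the entropy inequality \eqref{eq:entineq} now give
\[
k^2\,P\big(\log(1+tg)\big)=P\Big(\log\prod_j(1+tg_j)\Big)\le I(P_n;G_n)=o(k^2).
\]
Hence $t\mapsto P(\log(1+tg))$ is nonpositive and has a maximum at $t=0$. Its derivative there is $P(g)$, so that $P(g)=0$.

Finally, $P(\O^*)=1$ by Proposition \ref{prop:min}, whence $P(A_{\D,r})\to1$ as $r\to\infty$ by Lemma \ref{lem:adm}(a). We conclude that $P(f)=\int P(d\o)\,G_{\D,\o}(f)$. Since such functions $f$ determine a measure, $P\in\sG(z,\ph)$.
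\end{proof}

\subsection{The variational principle: the converse}\label{sec:second}

\begin{proof}[Proof of Theorem \ref{thm:main}, second part]
Let $P\in\sGt(z,\ph)$, and let $S_n(\o)$ count the tiles of $\sD(\o)$ with $B(\tau)\cap\L_n\ne\emptyset$ but $\cB(\tau)\not\subset\L_n$. Since $-c_\ph\le\ph\le0$, we have for $\o\in\O^*$ and finite $\zeta\subset\L_n$
\[
0\le H_n(\zeta)-H_{\L_n,\o}(\zeta)\le c_\ph\,S_n(\zeta\cup\o_{\L_n^c}).
\]
The left inequality implies $Z_{\L_n,\o}\ge Z_n$. Under $G_{\L_n,\o}$, the configuration in $\L_n$ therefore has the $G_n$-density
\[
\frac{Z_n}{Z_{\L_n,\o}}\,e^{H_n(\zeta)-H_{\L_n,\o}(\zeta)}\le e^{c_\ph S_n(\zeta\cup\o_{\L_n^c})}.
\]
By the Gibbs property and the convexity of relative entropy,
\[
I(P_n;G_n)\le c_\ph\int P(d\o)\,G_{\L_n,\o}(S_n)=c_\ph\,P(S_n).
\]
By \eqref{eq:Palm} and temperedness,
\[
P(S_n)\le\int\big[(n+2\r)^2-(n-2\r)_+^2\big]\,d\mu_P\le\int(8n\r+4\r^2)\,d\mu_P=O(n).
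\]
So $P\in\sM(z,\ph)$ by \eqref{eq:excess}, and Theorem \ref{thm:main} is proved.
\end{proof}

\subsection{All stationary Gibbs measures are tempered}\label{sec:temp}

We will call a square bad if it contains a large hole or too many tiles, with large tiles counted more heavily. The aim is to show that the first good square in a doubling sequence is unlikely to be large.

\begin{proof}[Proof of Theorem \ref{thm:temp}]
Let $P\in\sG(z,\ph)$. Since $\ph\le0$, we have $Z_{\D,\o}\ge1$. The Gibbs property thus gives
\begin{equation}\label{eq:dom}
P\big(A\cap\{K_\D\le u\}\big)\le\Pi^z\big(\1_A\,e^{c_\ph u}\big)
\end{equation}
for every $A\in\cF_\D$ and every $\cF_\D$-measurable function $u\ge0$.

\smallskip
\emph{Step 1: Choice of weights.} Set $b=5c_\ph+1$ and $M=ze^{2b}+1$, and take $\lambda>0$ so large that $\delta:=z/36^2-5c_\ph M/\lambda>0$. Let
\[
Y_n(\o)=\sum_{\tau\in\sD(\o):\,\cB(\tau)\subset\L_n}\big(1+\lambda\1_{\{\r(\tau)>r\}}\big).
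\]
We claim that $r$ can be chosen so that
\begin{equation}\label{eq:expmom}
\Pi^z(e^{bY_n})\le e^{(M-1)n^2}\qquad\text{for all }n\in\NN.
\end{equation}
Indeed, $-bY_n$ is the inner Hamiltonian of the potential $\psi_r=-b(1+\lambda\1_{\{\r>r\}})\le0$. As $r\to\infty$, $F_{z,\psi_r}$ increases pointwise to $F_{z,-b}$, and Proposition \ref{prop:shift} shows that
\[
F_{z,-b}=I_{ze^{2b}}+z-ze^{2b}>1-M.
\]
The compact sets $\{F_{z,\psi_r}\le1-M\}$ thus decrease to the empty set, so one of them is empty. For this $r$, Proposition \ref{prop:pressure} yields \eqref{eq:expmom}.

\smallskip
\emph{Step 2: Bad squares.} From now on, $n$ runs through $1,2,4,\ldots$ Divide $\L_n$ into $144$ open squares of side $n/12$, called its cells. Let $V_n$ be the event that some cell is empty, and put
\[
E_n=V_n\cup\{Y_n>Mn^2\},\qquad R_n=V_{2n}^c\cap\big\{Y_{2n}\le5\max(Y_n,Mn^2)\big\}.
\]
A disc of radius $n/4$ that meets $\L_n$ lies in $\L_{2n}$ and contains a cell of $\L_{2n}$, because $\sqrt2/6<1/4$. On $V_{2n}^c$, each tile whose disc meets $\L_n$ therefore has radius less than $n/4$ and is counted in $Y_{2n}$. In particular,
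\begin{equation}\label{eq:KY}
K_{\L_n}\le Y_{2n}\qquad\text{on }V_{2n}^c .
\end{equation}

On $R_n\cap\{Y_n>Mn^2\}$ we thus have $K_{\L_n}\le5Y_n$. By \eqref{eq:dom} and \eqref{eq:expmom}, this event has probability at most
\[
\Pi^z\big(\1_{\{Y_n>Mn^2\}}\,e^{5c_\ph Y_n}\big)\le e^{-Mn^2}\,\Pi^z(e^{bY_n})\le e^{-n^2}.
\]
On the rest of $E_n\cap R_n$, we have $Y_{2n}\le5Mn^2$ and some cell of $\L_n$ is empty. Let $C$ be the square of side $n/36$ concentric with this cell. A tile whose disc meets $C$ has its vertices outside the cell, so its radius is at least $n/72$. For $n>72r$ it follows that $\lambda K_C\le Y_{2n}\le5Mn^2$. For each of the $144$ possible squares $C$, \eqref{eq:dom} gives $P(N_C=0,\,K_C\le5Mn^2/\lambda)\le e^{-\delta n^2}$. Altogether,
\begin{equation}\label{eq:bad}
P(E_n\cap R_n)\le e^{-n^2}+144\,e^{-\delta n^2}\qquad\text{for }n>72r .
\end{equation}

\smallskip
\emph{Step 3: The first good square.} We check that $P(R_n)\to1$. First,
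\[
P(V_{2n})\le144\,P(N_{\L_{n/6}}=0)\longrightarrow144\,P(\{\emptyset\})=0.
\]
Secondly, replacing the condition $\cB(\tau)\subset\L_n$ by $c(\tau)\in\L_n$ increases $Y_n$ by an amount of mean $o(n^2)$, as in \eqref{eq:mean}. The new sum is almost surely a sum of $n^2$ lattice translates of one integrable variable. By the mean ergodic theorem, $n^{-2}Y_n$ thus converges in $L^1(P)$. Hence $P(Y_{2n}\le4Y_n+Mn^2)\to1$, and so $P(R_n)\to1$.

Together with \eqref{eq:bad}, this shows that $P(E_n)\to0$. So there is almost surely a smallest $n$ for which $E_{2n}$ fails. For this $n$, the event $R_n$ occurs, and so does $E_n$ unless $n=1$. Moreover, $K_{\{0\}}\le Y_{2n}\le4Mn^2$ by \eqref{eq:KY}. Using \eqref{eq:bad} again, we find
\[
P(K_{\{0\}})\le4M+\sum_{n=2,4,8,\ldots}4Mn^2\,P(E_n\cap R_n)<\infty ,
\]
which means that $P$ is tempered.
\end{proof}

\end{document}
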